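\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ord}{\mathbb O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\lb}[1]{\mathsf{#1}}
\newcommand{\End}{\mathtt{end}}

\title{Deciding Governed Bisimilarity for\\ Asynchronous Multiparty Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Governed bisimilarity compares two session processes against an observer that follows the global types. Kouzapas and Yoshida asked for classes of processes on which it can be checked automatically. This paper proves that its asynchronous form is decidable for recursive components with a fixed set of threads and sessions, unbounded FIFO queues, and values from an infinite domain. Values may be stored, forwarded, compared for equality and order, and tested by uninterpreted predicates. We assume a scheduling condition which holds whenever the sessions are typed and connected acyclically, or follow a joint global type. The two components may have unrelated internal protocols and may drift arbitrarily far apart in consuming their inputs. The problem is undecidable without the condition, and the associated preorder is undecidable even with it.

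The proof rests on a new theorem about automata: multiplicity equivalence is decidable for multitape register automata over such data. This extends the Harju--Karhum\"aki theorem from finite to infinite alphabets, and the decidability of equivalence for weighted register automata from one tape to many.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Backgrounds.}
Multiparty session types \cite{HYC} guarantee that a program respects its protocols. They do not say whether one such program may replace another. For that purpose Kouzapas and Yoshida \cite{KY} introduced \emph{governed bisimilarity}, in which the observer is itself bound by the global types. They used it to justify, by hand, changes to the thread structure of a service. They left open its automatic verification on subclasses of processes, and its use for asynchronous optimisations. Since then, the standard type-based criterion for those optimisations, asynchronous subtyping, has turned out to be undecidable \cite{BCZ,LY}. We show that behavioural equivalence can nevertheless be decided, for processes as well as for the data they exchange.

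\paragraph{Monitoring usecase.}
A user sends a threshold to an agent on channel $c_0$. Two instruments stream readings to the agent on $c_1$ and $c_2$. When both have stopped, the agent returns the largest value on $c_3$. There are three sessions, with global types
\[
G_0=c_0:\lb{rd}.\,c_3:\lb{rd}.\,\End,\qquad
G_j=\mu\mathsf t.\,c_j:\{\lb{rd}.\mathsf t,\ \lb{stop}.\End\}\quad(j=1,2).
\]
The agent $\mathit{Seq}$ finishes the first stream before it starts the second, whereas $\mathit{Alt}$ alternates between them. Below, $x\vee y$ abbreviates a conditional that selects the larger value.
\[
\begin{array}{l@{\qquad}l}
\mathit{Seq}=c_0?\lb{rd}(y);X\ang y &
X(y)=c_1?\{\lb{rd}(x):X\ang{x\vee y},\ \lb{stop}:Z_2\ang y\}\\[1mm]
\mathit{Alt}=c_0?\lb{rd}(y);Y_1\ang y &
Y_j(y)=c_j?\{\lb{rd}(x):Y_{3-j}\ang{x\vee y},\ \lb{stop}:Z_{3-j}\ang y\}\\[1mm]
& Z_j(y)=c_j?\{\lb{rd}(x):Z_j\ang{x\vee y},\ \lb{stop}:c_3!\lb{rd}\ang y;\mathbf 0\}
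\end{array}
\]
An asynchronous observer cannot see when a message leaves a queue, so the agents are equivalent. However, running them side by side requires unbounded memory. One may be arbitrarily far ahead on $c_1$ while the other is arbitrarily far ahead on $c_2$. They also compare different pairs of values, and agree only because the order is transitive.

\paragraph{Multitape automata over data.}
We write the actions of each observer endpoint on a separate tape. A component then becomes an automaton with several tapes and finitely many registers. For multitape automata over a \emph{finite} alphabet, equivalence is decidable by the theorem of Harju and Karhum\"aki \cite{HK}. For register automata with \emph{one} tape, it is decidable by a theorem of Boja\'nczyk, Fijalkow, Klin and Moerman \cite{BFKM}. The first proof needs finitely many states. The second needs a prefix of the input after which all runs can be compared. We have neither.

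Our argument starts from a shortest distinguishing input, of unknown length $L$. We replace its values by formal \emph{colours}, and show that $O(\log^2L)$ colours preserve the difference between the automata. With so few colours, the difference is computed by a finite automaton with $(\log L)^{O(1)}$ states. The Harju--Karhum\"aki theorem now gives $L\le(\log L)^{O(1)}$, which bounds $L$.

\paragraph{Contributions and outline.}
The main results are Theorem~\ref{thm:automata}, on multitape register automata, and Theorem~\ref{thm:main}, which decides governed bisimilarity. Theorem~\ref{thm:limits} gives two limits to decidability. We treat sessions after their initiation; delegation and the dynamic creation of threads or names are not covered.

Section~\ref{sec:calculus} defines the calculus. Section~\ref{sec:sched} introduces the scheduling condition and derives it from global types. Section~\ref{sec:behaviour} characterises governed bisimilarity by the histories of the observer. Section~\ref{sec:automata}, which can be read independently, proves the theorem on automata. Section~\ref{sec:decide} applies it to sessions, Section~\ref{sec:usecase} returns to the usecase, and Section~\ref{sec:related} discusses related work. The longer proofs are in the appendix.

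\section{Asynchronous Multiparty Sessions}\label{sec:calculus}

\subsection{Syntax}
\emph{Values} are rational numbers. We fix a finite set $\R$ of predicate symbols of positive arity. An \emph{interpretation} $I$ assigns to each of them a relation on $\Q$. A \emph{message} $l(\tilde v)$ consists of a label and a tuple of values whose length is fixed by the label. An \emph{endpoint} $s[\mathtt p]$ is a role of a session. For $\mathtt p\ne\mathtt q$, the \emph{channel} $c=s[\mathtt p][\mathtt q]$ carries messages from $s[\mathtt p]$ to $s[\mathtt q]$. \emph{Threads} and conditions are given by
\begin{align*}
P&::=c!l\ang{\tilde x};P\ \mid\ c?\{l_i(\tilde x_i):P_i\}_{i\in J}\ \mid\
\mathtt{if}\ e\ \mathtt{then}\ P\ \mathtt{else}\ P'\ \mid\ X\ang{\tilde x}\ \mid\ \mathbf 0,\\
e&::=x=y\ \mid\ x<y\ \mid\ R(\tilde x)\qquad(R\in\R).
\end{align*}
The labels of a branching are distinct. There are finitely many definitions $X(\tilde x)=P$, and every cycle of calls passes through a send or a receive. A \emph{component} $M=P_1\mid\dots\mid P_n$ consists of closed threads, no two of which use the same endpoint. One thread may use many endpoints.

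An \emph{action} has the form $c!l(\tilde v)$ or $c?l(\tilde v)$. The transitions of threads are
\[
c!l\ang{\tilde v};P\xrightarrow{c!l(\tilde v)}P,\qquad
c?\{l_i(\tilde x_i):P_i\}_{i\in J}\xrightarrow{c?l_j(\tilde v)}P_j\{\tilde v/\tilde x_j\}.
\]
A conditional has the transitions of the branch selected under $I$, and a call has those of its instantiated body.

\subsection{Global and local types}
Types are guarded and are identified with their unfoldings. Labels in a choice are distinct.
\begin{align*}
G&::=c:\{l_i.G_i\}_{i\in J}\mid\mu\mathsf t.G\mid\mathsf t\mid\End,\\
T&::=c!\{l_i.T_i\}_{i\in J}\mid c?\{l_i.T_i\}_{i\in J}\mid\mu\mathsf t.T\mid\mathsf t\mid\End.
\end{align*}
We write a channel in place of $\mathtt p\to\mathtt q$, so a global type can also describe several sessions jointly. The local type $c!\{l_i.T_i\}_{i\in J}$ can perform $c!l_j(\tilde v)$, for any $j$ and $\tilde v$, and become $T_j$. Inputs behave in the same way.

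An \emph{observer} $\Delta$ assigns local types to finitely many endpoints that the component does not use. The type of an endpoint mentions only actions of that endpoint. Following \cite{KY}, the intended $\Delta$ consists of the projections of the governing global types on the roles that the component does not play. Sessions that do not occur in $\Delta$ are private to the component.

\subsection{Operational semantics}
The \emph{participants} of a \emph{system} $(\Delta,M)$ are the threads of $M$ and the endpoints of $\Delta$. A \emph{run} of a participant is a finite sequence of actions that it can perform. For a sequence $\rho$ of actions of participants, $\rho\on r$ is the subsequence belonging to $r$.

\begin{defi}[Execution]
A finite sequence $\rho$ of actions of participants is an \emph{execution} under $I$ if
\begin{enumerate}
\item $\rho\on r$ is a run of $r$, for every participant $r$; and
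\item in every prefix of $\rho$, the messages received on each channel form a prefix of those sent on it.
\end{enumerate}
The $j$th send on a channel is \emph{matched} if $\rho$ contains a $j$th receive on that channel.
\end{defi}

An execution leads to a \emph{configuration}, consisting of the states of the participants and the contents of the queues. There is no bound on the queues.

\section{Schedulable Systems}\label{sec:sched}

Our hypothesis is a form of existential boundedness \cite{GKM} in which unmatched messages are not counted. It constrains one scheduling of each execution.

\begin{defi}[Schedulability]
An execution $\rho$ is \emph{$B$-bounded} if, after each prefix, each queue holds at most $B$ messages that are received later in $\rho$. A system is \emph{$B$-schedulable} if, under every interpretation, each execution has the same projections $\rho\on r$ as some $B$-bounded execution.
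\end{defi}

To derive this from typing, we isolate the property of projection that we need.

\begin{defi}[Following a global type]
Suppose that each channel of $G$ joins two distinct participants. The relation ``a sequence $w$ of actions of $r$ \emph{follows} $G$'' is the largest one with the following property. If $\alpha w'$ follows $G$, then $r$ is an end of some channel of $G$ and, writing $G=c:\{l_i.G_i\}_{i\in J}$:
\begin{enumerate}
\item if $r$ is not an end of $c$, then $\alpha w'$ follows every $G_i$;
\item if $r$ sends on $c$, then $\alpha=c!l_i(\tilde v)$ for some $i$, and $w'$ follows $G_i$;
\item if $r$ receives on $c$, then $\alpha$ is a receive on $c$, and if its label is $l_i$ then $w'$ follows $G_i$.
\end{enumerate}
\end{defi}

The empty sequence follows every type. The clauses mirror those of projection, so the runs of a process typed by the projection of $G$ on $r$ follow $G$. This holds for projection without merging \cite{HYC,KY} and with it \cite{DYBH}.

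\begin{defi}[Choreographed system]
A system is \emph{choreographed} if its channels can be partitioned into \emph{groups}, each with a global type over its channels, such that:
\begin{enumerate}
\item every run of every participant, restricted to a group, follows the type of that group; and
\item the bipartite graph that joins each group to the participants at the ends of its channels is acyclic.
\end{enumerate}
\end{defi}

Taking sessions as groups covers all typed systems in which no thread plays two roles of one session and the sessions are connected acyclically, as in calculi based on linear logic \cite{CP}. Threads may then interleave their sessions in any way, depending on the values received. Cyclically connected sessions are covered when they follow a joint global type.

\begin{thm}[Scheduling]\label{thm:sched}
Every choreographed system is $1$-schedulable.
\end{thm}
\begin{proof}
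Each global type orders the communications of its group, and acyclicity allows these orders to be merged. See Appendix~\ref{app:sched}.
\end{proof}

\section{Asynchronous Governed Behavioural Theory}\label{sec:behaviour}

The configurations of a system form a labelled transition system. Actions of observer endpoints are visible, and actions of threads are silent. Thus the observer sees a message when it puts it into a queue or takes it out, and may do either only as its types permit. This gives an asynchronous counterpart of the governed semantics of \cite{KY}.

\begin{defi}[Governed bisimilarity]
We write $\Delta\vdash M\approx_g M'$ if, under every interpretation, the initial configurations of $(\Delta,M)$ and $(\Delta,M')$ are weakly bisimilar.
\end{defi}

The \emph{history} of an execution $\rho$ is the tuple of its projections on the observer endpoints. Let $H_I(\Delta,M)$ be the set of histories under $I$. Let $\rho'\setminus\rho$ be obtained from $\rho'$ by deleting, for each participant $r$, its first $|\rho\on r|$ actions (or all of them, if there are fewer). The next lemma is a form of Kahn's determinacy principle \cite{Kahn}.

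\begin{lem}[Confluence]\label{lem:conf}
Let $\rho,\rho'$ be executions of one system under $I$. Suppose that on each observer endpoint one of their projections is a prefix of the other. Then the same holds on every participant, and $\rho(\rho'\setminus\rho)$ is an execution whose projections are the longer ones.
\end{lem}
\begin{proof}
By induction on $\rho'$; see Appendix~\ref{app:conf}.
\end{proof}

\begin{thm}[Characterisation]\label{thm:hist}
$\Delta\vdash M\approx_g M'$ if and only if $H_I(\Delta,M)=H_I(\Delta,M')$ for every $I$.
\end{thm}
\begin{proof}
Bisimilar systems have the same visible traces, hence the same histories. Conversely, relate two configurations when they are reached by executions $\rho$ and $\sigma$ of the two systems with the same history. A silent move is answered by no move. If $\rho$ is extended by a visible action $\alpha$, some execution $\sigma'$ of the second system has the history of $\rho\alpha$. By Lemma~\ref{lem:conf}, $\sigma$ can be extended by $\sigma'\setminus\sigma$, whose only visible action is $\alpha$. The other direction is symmetric.
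\end{proof}

\begin{exa}[Effect of governance]
Let $P=c?\lb{rd}(x);c'!\lb{ack};\mathbf 0$ and $P'=c'!\lb{ack};c?\lb{rd}(x);\mathbf 0$. They have the same histories against the observer $c!\lb{rd}.\,c'?\lb{ack}.\,\End$, so anticipating the output is correct under that protocol. The observer $c'?\lb{ack}.\,c!\lb{rd}.\,\End$ distinguishes them.
\end{exa}

Call an execution \emph{lean} if the last action of every thread that acts is a matched send.

\begin{lem}[Lean executions]\label{lem:lean}
Every history in $H_I(\Delta,M)$ is the history of a lean execution. Two lean executions under $I$ with the same history have the same projections on all participants.
\end{lem}
\begin{proof}
See Appendix~\ref{app:conf}.
\end{proof}

\section{Multitape Automata over Data}\label{sec:automata}

\subsection{Weighted register automata}
A \emph{valuation} of a finite set $X$ is a map $d:X\to\Q$ together with an interpretation $I$. Its \emph{atomic type} records which formulas $x=y$, $x<y$ and $R(\tilde x)$ over $X$ are true. Formulas $R(\tilde x)$ are called \emph{facts}. Let $\F(X)$ be the algebra of $\Q$-valued functions of valuations that depend only on the atomic type. We regard formulas as $0/1$-valued functions. Let $\Ord(X)$ be the subalgebra generated by the formulas $x=y$ and $x<y$. Every element of $\F(X)$ is a sum of products of a set of facts with an element of $\Ord(X)$.

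\begin{defi}[Automaton]
A \emph{weighted $p$-tape $k$-register automaton} $\A$ has a finite alphabet $\Sigma$ and finitely many states. Each state $q$ has a set $X_q$ of at most $k$ registers and a final weight $\varphi_q\in\F(X_q)$. States without registers also have a rational initial weight. There are finitely many transitions $(q,i,\sigma,\varphi,\eta,q')$, where $i\le p$ is a tape, $\sigma\in\Sigma$,
\[
\varphi\in\F(X_q\sqcup\{y\})\quad\text{and}\quad\eta:X_{q'}\to X_q\sqcup\{y\}.
\]
Such a transition reads the next letter of tape $i$, which must be $\sigma$ paired with some value $y$. It has weight $\varphi$ and fills the registers of $q'$ according to $\eta$.
\end{defi}

An \emph{input} is a $p$-tuple $u$ of words over $\Sigma$, with a valuation of the set $X_u$ of all its positions. Its length is $|X_u|$. Consider a path of transitions that starts in a state without registers and reads all of $u$. Along the path each register points to a position, so the product of the initial, transition and final weights is an element of $\F(X_u)$. Let $\A_u$ be the sum of these products over all such paths. The automaton is \emph{zero} if $\A_u=0$ for every $u$.

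Assume $p,k\ge1$, and let $a$ bound the arities in $\R$. Put
\[
m=(2p+1)k.
\]
Lemma~\ref{lem:rank} below supplies a computable integer $\gamma=2^{O(m\log m+|\R|m^a)}$. Logarithms are in base~$2$.

\begin{thm}[Short witnesses]\label{thm:automata}
If a weighted $p$-tape $k$-register automaton with $n$ states is not zero, then it is nonzero on an input of length less than
\[
2(\gamma n)^2(24m^2)^{8m}.
\]
Hence equivalence of these automata is decidable. In particular, language equivalence is decidable for deterministic and for unambiguous multitape register automata with equality, order and uninterpreted predicates.
\end{thm}

The last two claims follow from the first. The difference of two automata is an automaton, there are finitely many atomic types of each length, and an unambiguous automaton has $0$ or $1$ accepting runs. The rest of the section proves the bound. We use the following result on finite alphabets.

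\begin{thm}[Harju and Karhum\"aki \cite{HK}]\label{thm:HK}
Consider a multitape automaton over a finite alphabet, with $S$ states and weights in a field, in which every transition reads one letter. If it is not zero, then it is nonzero on an input of total length less than $S$.
\end{thm}

We recall their argument, to make clear that it applies to any field. A product of free groups is orderable, so the algebra of a product of free monoids embeds in a division ring \cite{Neumann}. Let $\iota,T,\omega$ be the initial row, transition matrix and final column over this algebra. Then $\iota T^j\omega$ lists the weights of the inputs of length $j$. Every $\iota T^j$ is in the left span of $\iota,\dots,\iota T^{S-1}$ over the division ring, and the claim follows.

\subsection{From values to colours}
Order the positions of a tuple of words by $\prec$: first by tape, and then from left to right. This order depends only on the input, and not on the path that reads it.

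A \emph{link} of a position $y$ is a formula $y=x$ or $y>x$ with $x\prec y$. We call $x$ its \emph{parent}. A \emph{forest} is a set of links with at most one link of each position. A \emph{diagram} is a forest together with a set of facts. Forests and diagrams stand for the products of their formulas.

The equality links of a diagram partition the positions into connected \emph{blocks}. The $\prec$-first position of a block is its \emph{leader}; it is the only one without an equality link. A diagram is \emph{reduced} if all parents and all arguments of facts are leaders. Replacing them by their leaders, and removing repeated facts, reduces a diagram without changing its function.

\begin{lem}[Elimination]\label{lem:elim}
If $y$ is the $\prec$-last element of $X$, then every $f\in\Ord(X)$ can be written as $f_0+\sum_\ell\ell f_\ell$, where $\ell$ ranges over the links of $y$ and $f_0,f_\ell\in\Ord(X\setminus\{y\})$.
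\end{lem}
\begin{proof}
Fix the other values. Then $f$ is a step function of $d(y)$, with steps only at those values. Let $f_0$ be its value below all of them. If $x$ is the $\prec$-first position with value $d(x)$, let $f_{y=x}$ and $f_{y>x}$ be the values of $f$ at $d(x)$ and just above $d(x)$, each minus its value just below $d(x)$. For other $x$, let both be $0$. These coefficients depend only on the order of the remaining values.
\end{proof}

\begin{lem}[Basis]\label{lem:basis}
The reduced diagrams on $X$ form a basis of $\F(X)$.
\end{lem}
\begin{proof}
They span by Lemma~\ref{lem:elim}. Now fix a partition of $X$ into $b$ blocks. The $i$th leader has either no link or an order link to one of $i-1$ leaders. So there are $b!$ reduced forests with these blocks, as many as there are linear orders on the blocks. Sets of facts on leaders correspond to sets of facts on blocks. Hence there are as many reduced diagrams as atomic types, and this number is $\dim\F(X)$.
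\end{proof}

A \emph{colouring} is a map $\kappa:X\to\mathbb N$. Take an indeterminate $z_{R,b_1,\dots,b_j}$ for every symbol $R\in\R\cup\{=,>\}$ of arity $j$ and all colours $b_1,\dots,b_j$. Let $K$ be the field of rational functions over $\Q$ in these indeterminates. Define a $\Q$-linear map $\Phi_\kappa:\F(X)\to K$ by setting, for each reduced diagram $D$,
\[
\Phi_\kappa(D)=\prod_{R(x_1,\dots,x_j)\in D}z_{R,\kappa(x_1),\dots,\kappa(x_j)}.
\]
The product ranges over both links and facts. This map has two immediate properties.
\begin{itemize}
\item[(C1)] If $\kappa$ is injective, then so is $\Phi_\kappa$, because distinct reduced diagrams give distinct monomials.
\item[(C2)] Permuting the colours only renames indeterminates, so it does not affect whether $\Phi_\kappa(f)=0$.
\end{itemize}

The third property is that little information crosses the moment at which an automaton interrupts its reading. Fix a set $C$ of $N$ colours and a set $Y$ of at most $k$ registers.
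\begin{itemize}
\item A \emph{past} $\pi=(\kappa_1,\xi,g)$ consists of a $p$-tuple $\kappa_1$ of words over $C$ with set of positions $U$, a map $\xi:Y\to U$, and a function $g\in\F(U)$.
\item A \emph{future} $\psi=(\kappa_2,f)$ consists of a $p$-tuple $\kappa_2$ of words over $C$ with set of positions $V$, and a function $f\in\F(Y\sqcup V)$.
\end{itemize}
Concatenation on each tape gives a colouring $\kappa_1\kappa_2$ of $U\sqcup V$. Write $f[\xi]$ for $f$ with its registers replaced according to $\xi$, and put
\[
\ang{\pi,\psi}=\Phi_{\kappa_1\kappa_2}(g\cdot f[\xi]).
\]

\begin{lem}[Rank]\label{lem:rank}
The infinite matrix $(\ang{\pi,\psi})_{\pi,\psi}$ has rank at most $\gamma N^{2m}$ over $K$, where $\gamma=2^{O(m\log m+|\R|m^a)}$ is computable from $p$, $k$ and $\R$.
\end{lem}
\begin{proof}
Two players, holding $\pi$ and $\psi$, can expand $g\cdot f[\xi]$ in the basis while naming at most $m$ positions and $2m$ colours to each other. The full proof is in Appendix~\ref{app:rank}.
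\end{proof}

\begin{lem}[Finite automaton]\label{lem:finite}
Let $\A$ have $n$ states, and let $|C|=N$. There is a $K$-weighted $p$-tape automaton $\B_C$ over the finite alphabet $\Sigma\times C$, with at most $\gamma nN^{2m}$ states, whose weight on $u$ coloured by $\kappa$ is $\Phi_\kappa(\A_u)$. Each of its transitions reads one letter.
\end{lem}
\begin{proof}
For a state $q$, let $E_q$ be the row space of the matrix of Lemma~\ref{lem:rank} for $Y=X_q$. Its elements are functions of futures.

Let $\delta$ consist of a transition $(q,i,\sigma,\varphi,\eta,q')$ and a colour. From a past $\pi$ for $q$ we get a past $\pi\delta$ for $q'$: append a position $y$ of that colour to tape $i$, multiply $g$ by $\varphi[\xi]$, and update $\xi$ by $\eta$. From a future $\psi$ for $q'$ we get a future $\delta\psi$ for $q$: prepend $y$ to tape $i$, and replace $f$ by $\varphi\cdot f[\eta]$. Then
\[
\ang{\pi\delta,\psi}=\ang{\pi,\delta\psi},
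\]
since both sides apply the same $\Phi$ to the same function. Hence precomposition with $\psi\mapsto\delta\psi$ is a linear map $E_q\to E_{q'}$ which sends the row of $\pi$ to the row of $\pi\delta$.

Use these maps as transitions on $\bigoplus_qE_q$, with a basis as the set of states. The initial vector consists of the rows of the empty past with $g=1$, multiplied by the initial weights. The final functional on $E_q$ is evaluation at the empty future with $f=\varphi_q$. Each path of $\A$ then contributes $\Phi_\kappa$ of its weight.
\end{proof}

\subsection{Few colours suffice}
The next lemma is the central step. It says that a function with symmetric support can force many colours only if it has a cut of large rank.

\begin{lem}[Colouring]\label{lem:colour}
Let $C$ be a finite set and let $F:C^\ell\to K$ be nonzero, where $1\le\ell<2^t$. Let $s\ge1$, and suppose that:
\begin{enumerate}
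\item the support of $F$ is invariant under permutations of $C$; and
\item for each $0\le j<\ell$, the matrix $(F(vw))_{v\in C^j,\,w\in C^{\ell-j}}$ has rank less than $2^s$.
\end{enumerate}
Then some word in the support uses fewer than $s(2t+1)$ colours.
\end{lem}
\begin{proof}
Number the colours $1,2,\dots$, and let $\kappa$ be the lexicographically least word in the support. We claim that a factor of $\kappa$ which contains $s$ distinct colours greater than $\theta$ misses fewer than $s$ of the colours $1,\dots,\theta$.

Suppose instead that it contains distinct $b_1,\dots,b_s>\theta$ and misses distinct $a_1,\dots,a_s\le\theta$. Write $\kappa=vw$, where $w$ begins with this factor. The disjoint transpositions $(a_i\ b_i)$ generate a group $\Gamma$ of order $2^s$. Let $\sigma\in\Gamma$ be nontrivial. The first letter of $w$ that $\sigma$ moves lies in the factor, so it is some $b_i$, and $\sigma$ lowers it. Thus $F(v\,\sigma(w))=0$ by minimality. By (1), for $\sigma,\sigma'\in\Gamma$,
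\[
F(\sigma(v)\,\sigma'(w))\ne0\iff\sigma=\sigma'.
\]
This is a diagonal submatrix of rank $2^s$, contradicting (2). The claim follows.

We now show by induction on $j$ that a factor with $s$ distinct colours greater than $2sj$ has length at least $2^j$. This is clear for $j=0$. Consider a factor with $s$ colours greater than $2s(j+1)$. By the claim, it also contains more than $s$ of the colours $2sj+1,\dots,2s(j+1)$. It therefore has more than $2s$ colours greater than $2sj$. Cut it after its shortest prefix with $s$ such colours. Both parts have at least $s$ such colours, so both have length at least $2^j$.

As $\ell<2^t$, the word $\kappa$ has fewer than $s$ colours greater than $2st$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automata}]
Choose $u$ with $\A_u\ne0$ and with least length $L$. We may assume $L\ge\gamma n$. Colour its positions injectively with a set $C_0$ of $L$ colours. By (C1), $\Phi_\kappa(\A_u)\ne0$. We recolour the tapes one at a time, keeping this value nonzero.

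Suppose that tape $i$ has length $\ell\ge1$, and let $C_i$ be the set of colours originally on it. For $w\in C_i^\ell$, let $F(w)$ be the value of $\Phi_\kappa(\A_u)$ when tape $i$ is coloured by $w$ and the other tapes keep their current colours. Those colours lie outside $C_i$, so (C2) gives hypothesis (1) of Lemma~\ref{lem:colour}.

For hypothesis (2), the case $j=0$ is trivial. For $j>0$, cut each path of $\B_{C_0}$ just after it reads the $j$th letter of tape $i$. Group the paths by their state and their positions on the other tapes at that moment. Each group contributes a function of the first $j$ colours of $w$ times a function of the others. So the rank is at most
\[
W=\gamma nL^{2m}(L+1)^{p-1}.
\]
Put $\lambda=\log(2L)$. Since $\gamma n\le L$ and $p\le m$, we have $2W\le(2L)^{3m}$. Lemma~\ref{lem:colour} thus applies with $s=\lfloor\log W\rfloor+1\le3m\lambda$ and $t=\lfloor\log L\rfloor+1\le\lambda$. It recolours tape $i$ with at most $9m\lambda^2$ colours from $C_i$.

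After all the tapes have been treated, the set $C$ of colours in use has at most $(3m\lambda)^2$ elements. The automaton $\B_C$ is nonzero on the coloured $u$. It is zero on every shorter input, because $\A_{u'}=0$ for every shorter $u'$. Theorem~\ref{thm:HK} gives
\[
L<\gamma n(3m\lambda)^{4m}.
\]
Finally, $\log x\le x$ implies $\lambda\le8m(2L)^{1/(8m)}$. Hence $L<\gamma n(24m^2)^{4m}\sqrt{2L}$, which is the stated bound.
\end{proof}

\section{Deciding Governed Bisimilarity}\label{sec:decide}

We encode a history with one tape for each observer endpoint. An action carrying $j$ values is written as $\max(j,1)$ letters, each giving its channel, direction and label together with one value. If $j=0$, the value is arbitrary and is ignored.

\begin{lem}[Recognising histories]\label{lem:recog}
From a $B$-schedulable system $(\Delta,M)$ and the number $B$, one can construct a weighted multitape register automaton whose weight under $I$ is $1$ on encodings of elements of $H_I(\Delta,M)$ and $0$ elsewhere. It has polynomially many registers and exponentially many states in $B$ and the size of the system.
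\end{lem}
\begin{proof}
The automaton guesses the lean execution of the given history and runs it under a fixed scheduler with buffers of size $B$. See Appendix~\ref{app:recog}.
\end{proof}

\begin{thm}[Decidability]\label{thm:main}
Given $B$ and two $B$-schedulable systems $(\Delta,M)$ and $(\Delta,M')$, it is decidable whether $\Delta\vdash M\approx_g M'$. In particular, this is decidable for choreographed systems. For $B$ in unary and predicates of bounded arity, the problem is in \textup{coNEXPTIME}.
\end{thm}
\begin{proof}
If $\Delta$ is empty, there are no visible actions. Otherwise, by Theorem~\ref{thm:hist}, the components are bisimilar exactly when the difference of the two automata of Lemma~\ref{lem:recog} is zero. Apply Theorem~\ref{thm:automata}. For choreographed systems, take $B=1$ by Theorem~\ref{thm:sched}.

Under the last hypotheses, the bound $L$ of Theorem~\ref{thm:automata} is exponential. To refute bisimilarity, guess an input of length at most $L$ with values in $\{1,\dots,L\}$, and an interpretation on these values. Check that exactly one of the automata of Appendix~\ref{app:recog} accepts it. This is reachability in a graph of states, register contents and head positions, which has exponential size.
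\end{proof}

Each system is scheduled separately. No common schedule, and no relation between their private sessions, is required.

Threads may also compute results that they do not test. Extend the calculus with function symbols and a second sort of variables and message arguments, ranging over terms built from values. Threads may build terms in sends and calls, but conditions mention only the first sort. Observers send values and receive terms, and terms in visible actions are compared syntactically.

\begin{cor}[Computed payloads]\label{cor:terms}
Governed bisimilarity of $B$-schedulable systems remains decidable in this extension.
\end{cor}
\begin{proof}
One more tape holds a branch of an output term. See Appendix~\ref{app:terms}.
\end{proof}

\begin{thm}[Limits]\label{thm:limits}
The following problems are undecidable, even for single threads whose messages carry no values:
\begin{enumerate}
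\item governed bisimilarity, when the thread plays two roles of one session whose global type is projectable with merging;
\item the inclusion $H_I(\Delta,M)\subseteq H_I(\Delta,M')$, for choreographed systems.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(u_i,v_i)_{i\in J}$ be an instance of Post's correspondence problem, with nonempty words.

(1) The observer plays $\mathtt r$, and the thread plays $\mathtt p$ and $\mathtt q$, in
\[
\mu\mathsf t.\ \mathtt r\to\mathtt p:\bigl\{\,
i.\ \mathtt r\to\mathtt q:i.\ \mathsf t\ \ (i\in J),\quad
\lb{stop}.\ \mathtt r\to\mathtt q:\lb{stop}.\ \mathtt p\to\mathtt r:\{\lb{yes}.\End,\lb{no}.\End\}\bigr\}.
\]
Both queues receive the same sequence $i_1\cdots i_j$. The first thread generates $u_{i_1}\cdots u_{i_j}$ from one queue and $v_{i_1}\cdots v_{i_j}$ from the other. It compares them letter by letter, reading an index only when it needs one, so finite control suffices. After reading both queues up to $\lb{stop}$, it answers $\lb{yes}$ exactly when $j>0$ and the words are equal. The second thread reads both queues up to $\lb{stop}$ and answers $\lb{no}$. By Theorem~\ref{thm:hist}, they are bisimilar if and only if there is no solution.

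(2) Use four binary sessions. Their observer endpoints respectively stream indices, stream letters, send $\lb{go}$, and receive $\lb{done}$. The thread $P_\varphi$ reads both streams up to $\lb{stop}$ and checks a property $\varphi$ of them. If $\varphi$ holds, it sends $\lb{done}$ and then receives $\lb{go}$. Otherwise it does these in the opposite order. The system is choreographed. A history can contain $\lb{done}$ without $\lb{go}$ exactly when both streams are complete and satisfy $\varphi$, and the other histories do not depend on $\varphi$. So the histories of $P_\varphi$ are among those of $P_\psi$ exactly when $\varphi$ implies $\psi$.

Let $\varphi$ say that $j>0$ and the letters spell $u_{i_1}\cdots u_{i_j}$. Let $\psi$ say that they do not spell $v_{i_1}\cdots v_{i_j}$. Each can be checked with finite control, and $\varphi$ implies $\psi$ if and only if there is no solution.
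\end{proof}

Part (1) shows that typing each session separately cannot replace schedulability. Part (2) shows that Theorem~\ref{thm:main} cannot be obtained by deciding two inclusions.

\section{Usecase: Monitoring Two Instruments}\label{sec:usecase}

\paragraph{A parallel agent.}
A third implementation of the agent of Section~\ref{sec:intro} gives each instrument its own thread. The threads share a private session of type $c_4:\lb{rd}.\,c_5:\lb{rd}.\,\End$.
\begin{align*}
\mathit{Par}&=c_0?\lb{rd}(y);c_4!\lb{rd}\ang y;W_1\ang y\ \mid\ c_4?\lb{rd}(y);W_2\ang y\\
W_1(y)&=c_1?\{\lb{rd}(x):W_1\ang{x\vee y},\ \lb{stop}:c_5?\lb{rd}(x);c_3!\lb{rd}\ang{x\vee y};\mathbf 0\}\\
W_2(y)&=c_2?\{\lb{rd}(x):W_2\ang{x\vee y},\ \lb{stop}:c_5!\lb{rd}\ang y;\mathbf 0\}
\end{align*}
In $\mathit{Seq}$, $\mathit{Alt}$ and $\mathit{Par}$ the sessions and participants form a tree, so Theorem~\ref{thm:main} applies to every pair of them.

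\paragraph{Bisimulations.}
In all three systems, the user can receive an answer exactly when it has sent its threshold and both instruments have stopped. The answer is the maximum of the values sent. So the three agents are bisimilar.

Now let $x\vee y$ select $x$ when an uninterpreted predicate $R(y,x)$ holds, and $y$ otherwise. Then $\mathit{Seq}$ and $\mathit{Alt}$ differ. Take $R$ to be always true, and let the streams be $1,2$ and $3$. The agent $\mathit{Seq}$ answers $3$, whereas $\mathit{Alt}$ answers $2$.

The scenarios of \cite[\S6]{KY} connect two sessions cyclically. In each scenario, the listed sequence of messages is a joint global type. Once their sessions are established, they are therefore choreographed with a single group.

\section{Related and Future Work}\label{sec:related}

\paragraph{Behavioural theories for sessions.}
Governed bisimilarity is due to Kouzapas and Yoshida \cite{KY}, and Kouzapas \cite{Kou} develops asynchronous versions of it. Their calculi include session initiation and delegation. McDermott and Yoshida \cite{MY} give an adequate denotational model for reasoning about asynchronous optimisations, but do not consider decidability. Dam \cite{Dam} decides bisimilarity for the finite-control $\pi$-calculus, which cannot express unbounded queues. Li, Stutz and Wies \cite{LSW} decide refinement questions for communicating machines that implement a global type. Theorem~\ref{thm:main} concerns components with hidden and different internal protocols, and takes their data into account. Theorem~\ref{thm:limits}(2) is in line with the undecidability of asynchronous subtyping \cite{BCZ,LY}.

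\paragraph{Equivalence of automata.}
Harju and Karhum\"aki \cite{HK} settled the equivalence problem for deterministic multitape automata by passing to multiplicities, and Worrell \cite{Wor} gave another proof and a randomised algorithm. For messages without values, their theorem and Lemma~\ref{lem:recog} already give decidability. Boja\'nczyk et al.\ \cite{BFKM} treat one tape with equality or order, by bounding chains of equivariant subspaces. Yang, Boja\'nczyk and Klin \cite{YBK} extend that property to further structures, including ordered structures with unary and binary predicates. We know of no earlier decision procedure for equivalence that combines several tapes with comparisons of data across them.

Several tools in Section~\ref{sec:automata} are classical. Lemma~\ref{lem:basis} adapts the no-broken-circuit basis for functions on the chambers of an arrangement \cite{VG} to ties and facts. Lemma~\ref{lem:finite} is a Hankel construction \cite{Fliess}. The cut matrices of Lemma~\ref{lem:colour} are those of Nisan \cite{Nisan}, and the bound on rank by transcripts comes from communication complexity \cite{MS}. The new steps are Lemmas~\ref{lem:rank} and~\ref{lem:colour} and their combination with Theorem~\ref{thm:HK}.

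\paragraph{Future work.}
We have no lower bound matching Theorem~\ref{thm:main}. Delegation and dynamic session initiation make the number of observer endpoints unbounded, and fresh names introduce values that are not read from any tape; our proof covers neither. We also leave open the question of finite axiomatisations raised in \cite{KY}.

\begin{thebibliography}{99}\small
\bibitem{BFKM} M.~Boja\'nczyk, J.~Fijalkow, B.~Klin and J.~Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. \emph{TheoretiCS}, article 13, 2024.
\bibitem{BCZ} M.~Bravetti, M.~Carbone and G.~Zavattaro. Undecidability of asynchronous session subtyping. \emph{Inf.\ Comput.} 256, 2017.
\bibitem{CP} L.~Caires and F.~Pfenning. Session types as intuitionistic linear propositions. In \emph{CONCUR}, 2010.
\bibitem{Dam} M.~Dam. On the decidability of process equivalences for the $\pi$-calculus. \emph{Theor.\ Comput.\ Sci.} 183, 1997.
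\bibitem{DYBH} P.-M.~Deni\'elou, N.~Yoshida, A.~Bejleri and R.~Hu. Parameterised multiparty session types. \emph{LMCS} 8(4), 2012.
\bibitem{Fliess} M.~Fliess. Matrices de Hankel. \emph{J.\ Math.\ Pures Appl.} 53, 1974.
\bibitem{GKM} B.~Genest, D.~Kuske and A.~Muscholl. On communicating automata with bounded channels. \emph{Fundam.\ Inform.} 80:147--167, 2007.
\bibitem{HK} T.~Harju and J.~Karhum\"aki. The equivalence problem of multitape finite automata. \emph{Theor.\ Comput.\ Sci.} 78(2):347--355, 1991.
\bibitem{HYC} K.~Honda, N.~Yoshida and M.~Carbone. Multiparty asynchronous session types. In \emph{POPL}, 2008.
\bibitem{Kahn} G.~Kahn. The semantics of a simple language for parallel programming. In \emph{IFIP Congress}, 1974.
\bibitem{Kou} D.~Kouzapas. \emph{A Study of Bisimulation Theory for Session Types}. PhD thesis, Imperial College London, 2013.
\bibitem{KY} D.~Kouzapas and N.~Yoshida. Globally governed session semantics. \emph{LMCS} 10(4:20), 2014.
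\bibitem{LY} J.~Lange and N.~Yoshida. On the undecidability of asynchronous session subtyping. In \emph{FoSSaCS}, 2017.
\bibitem{LSW} E.~Li, F.~Stutz and T.~Wies. Deciding subtyping for asynchronous multiparty sessions. arXiv:2401.16395, 2024.
\bibitem{MY} D.~McDermott and N.~Yoshida. Denotational reasoning for asynchronous multiparty session types. arXiv:2604.10646, 2026.
\bibitem{MS} K.~Mehlhorn and E.~M.~Schmidt. Las Vegas is better than determinism in VLSI and distributed computing. In \emph{STOC}, 1982.
\bibitem{Neumann} B.~H.~Neumann. On ordered division rings. \emph{Trans.\ Amer.\ Math.\ Soc.} 66, 1949.
\bibitem{Nisan} N.~Nisan. Lower bounds for non-commutative computation. In \emph{STOC}, 1991.
\bibitem{VG} A.~N.~Varchenko and I.~M.~Gel'fand. Heaviside functions of a configuration of hyperplanes. \emph{Funct.\ Anal.\ Appl.} 21, 1987.
\bibitem{Wor} J.~Worrell. Revisiting the equivalence problem for finite multitape automata. In \emph{ICALP}, 2013.
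\bibitem{YBK} J.~Yang, M.~Boja\'nczyk and B.~Klin. The finite length property of the Rado graph and friends. arXiv:2605.21681, 2026.
\end{thebibliography}

\appendix

\section{Proofs for Scheduling and Confluence}

\subsection{Proof of Theorem~\ref{thm:sched}}\label{app:sched}
Fix an execution $\rho$. An \emph{event} is a matched send together with its receive, or an unmatched send. It suffices to order the events linearly, consistently with every $\rho\on r$. Performing them in that order gives a $1$-bounded execution with the same projections.

\emph{One group.} Let $w_r$ be the restriction of $\rho\on r$ to the group. We remove events from the fronts of these sequences. The invariant is that all the remaining sequences follow one global type.

If some sequence is nonempty, its participant occurs in that type. Take a shortest path in the type to a node $c:\{l_i.G_i\}$ at which an end of $c$ has a nonempty sequence. All the sequences follow this node. Let $r$ be the sender and $r'$ the receiver of $c$.

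If $w_{r'}$ is nonempty, it begins with a receive on $c$. The corresponding send has not been removed, so $w_r$ is nonempty. In either case, therefore, $w_r$ begins with a send on $c$ with some label $l_i$. If $w_{r'}$ is empty, this send is unmatched. Otherwise, by the FIFO order, it is matched with the first action of $w_{r'}$. Remove this event. The remaining sequences follow $G_i$.

\emph{Several groups.} By acyclicity, the groups can be listed so that each shares at most one participant with the union of the earlier ones. Suppose that we have ordered the events of the earlier groups and, separately, those of the next group. If they share no participant, concatenate the two lists. If they share $r$, go through the events of $r$ in these lists in the order of $\rho\on r$. Output each one after the events that precede it in its own list and have not yet been output. None of those events involves $r$. Finally output what remains of both lists. The result respects both lists and $\rho\on r$. \qed

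\subsection{Proofs of Lemmas~\ref{lem:conf} and~\ref{lem:lean}}\label{app:conf}

\begin{proof}[Proof of Lemma~\ref{lem:conf}]
The case of empty $\rho'$ is trivial. Let $\rho'=\rho''\alpha$, where $\alpha$ belongs to $r$. By induction, $\sigma=\rho(\rho''\setminus\rho)$ is an execution whose projections extend those of $\rho$ and of $\rho''$. In particular, the messages sent on a channel in $\rho$, or in $\rho''$, form a prefix of those sent in $\sigma$.

Suppose that $\rho\on r$ is longer than $\rho''\on r$, and let $\beta$ be its next action. We show that $\beta=\alpha$, which settles this case since $\rho'\setminus\rho=\rho''\setminus\rho$. For an observer endpoint this is the hypothesis. For a thread, the current state determines the channel and the direction of the action, and also the message if it is a send. If both actions are the $j$th receive on $c$, both carry the $j$th message sent on $c$ in $\sigma$.

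Otherwise $\sigma\on r=\rho''\on r$, and we must show that $\sigma\alpha$ is an execution. The participant $r$ is in the same state as after $\rho''$. If $\alpha$ is the $j$th receive on $c$, then its message is the $j$th one sent on $c$ in $\rho''$, hence in $\sigma$. Exactly $j-1$ messages have been received on $c$ in $\sigma$, so $\alpha$ is enabled.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lean}]
If the last action of a thread is a receive or an unmatched send, deleting it leaves an execution with the same history. So a shortest execution with a given history is lean.

Let $\rho,\rho'$ be lean with the same history. By Lemma~\ref{lem:conf}, their projections are comparable. Suppose that $\rho'\setminus\rho$ is nonempty. Its last action is the last action in $\rho'$ of some thread $r$. It is therefore the $j$th send on some channel $c$, and the $j$th receive on $c$ occurs later in $\rho'$. That receive is not in $\rho'\setminus\rho$, so $\rho$ contains $j$ receives on $c$, and hence $j$ sends. But $\rho\on r$ is a proper prefix of $\rho'\on r$, and so has fewer than $j$ sends on $c$. This is a contradiction. Thus $\rho'\setminus\rho$ is empty, and by symmetry so is $\rho\setminus\rho'$.
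\end{proof}

\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

\paragraph{Rank and transcripts.}
Let one player hold a row index and another a column index. They take turns in a fixed order. At each turn a player branches into finitely many alternatives, each with a coefficient in $K$ and an announcement. These may depend only on the player's own index, its own earlier alternatives, and the announcements so far. The \emph{value} of the procedure is the sum, over all plays, of the product of the coefficients.

Once the transcript of announcements is fixed, the alternatives of the two players vary independently. Those plays therefore contribute a function of the row times a function of the column. Hence the matrix of values has rank at most the number of possible transcripts. We describe a procedure with value $\ang{\pi,\psi}$.

\paragraph{Setting up.}
The first player holds $\pi=(\kappa_1,\xi,g)$ and \emph{owns} the positions $U$. The second holds $\psi=(\kappa_2,f)$ and owns $V$. The order $\prec$ splits $U\sqcup V$ into $2p$ consecutive \emph{zones}
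\[
U_1\prec V_1\prec U_2\prec V_2\prec\dots\prec U_p\prec V_p,
\]
where $U_i$ and $V_i$ lie on tape $i$ and may be empty. A player \emph{publishes} a position that it owns by announcing its zone and its place among the positions of that zone already published. Public positions are named by their order of publication. A player \emph{sees} its own positions and the public ones. Each zone has a single owner, so each player knows $\prec$ on the positions it sees.

The first player publishes the image of $\xi$ and announces $\xi$. The second can then form $f[\xi]$. Each player writes its function as a sum of products of a set of facts with a function in $\Ord$, and branches over the summands. It puts the facts aside and keeps the other factor as its \emph{residual}. The positions of the opponent in the domain of a residual are \emph{borrowed}. Initially, only the image of $\xi$ is borrowed.

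\paragraph{Eliminating the zones.}
The zones are processed from last to first. The following invariant holds between zones.
\begin{enumerate}
\item The domain of each residual consists of the player's own unprocessed positions and of borrowed positions, which are public and unprocessed. At most $k$ positions are borrowed in total.
\item The links put aside by the two players together form a forest of links of processed positions. A player puts aside only links of its own positions, and only formulas over positions that it sees.
\item The sum, over all partial plays, of the product of the coefficients, the formulas put aside and the two residuals is $g\cdot f[\xi]$.
\end{enumerate}
Let $Z$ be the last unprocessed zone. It is processed in two turns.

\emph{First turn.} The player who does not own $Z$ has borrowed some positions of $Z$, say $j$ of them. They are $\prec$-last in the domain of its residual. By $j$ applications of Lemma~\ref{lem:elim}, it writes the residual as a sum of products $D\cdot f'$, where $D$ is a forest of links of these $j$ positions and $f'$ does not involve them. It branches over the summands and keeps $f'$. It publishes those parents in $D$ that it owns, and announces $D$. The owner of $Z$ multiplies its own residual by $D$, thereby borrowing these parents. Since $j$ positions cease to be borrowed and at most $j$ become borrowed, the total stays at most $k$.

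\emph{Second turn.} The positions of $Z$ now occur only in the residual of their owner, and are $\prec$-last in its domain. The owner eliminates all of them by Lemma~\ref{lem:elim} and branches over the summands. It puts the forest aside and keeps the other factor. It announces nothing. This restores the invariant.

When all zones have been processed, the residuals are rational numbers, which the players use as coefficients. We have then written $g\cdot f[\xi]$ as a linear combination of diagrams, one for each play. At most $k+2pk=m$ positions have been published.

\paragraph{Evaluating the diagram.}
It remains to multiply each play by $\Phi_{\kappa_1\kappa_2}$ of the reduced form of its diagram. Each player announces the partition of the public positions induced by paths of its own equality links. A path can change from one player's links to the other's only at a public position. Hence each player now knows which of the positions it sees lie in the same block.

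Call a block \emph{shared} if it contains a public position. Any other block is owned and mentioned by just one player, who knows its leader. For each shared block, each player announces the zone and the colour of its own $\prec$-first position in that block, or that it has none. Both players then know the colour of the leader of every shared block.

Each player can now compute the indeterminate of each of its links after reduction. Links of distinct positions remain distinct. Each player also regards its facts as facts on blocks, and removes repetitions. A fact held by both players has only shared blocks as arguments. The first player announces its facts on shared blocks, and the second discards those from its own set. As its last coefficient, each player takes the product of the indeterminates of its links and remaining facts. The product of these two coefficients is the required monomial. So the value of the procedure is $\ang{\pi,\psi}$.

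\paragraph{Counting transcripts.}
A transcript contains at most $2m$ colours. The facts on shared blocks take at most $|\R|m^a$ bits. The rest consists of $\xi$, at most $m$ publications, at most $2pk$ links, two partitions of the public positions, and at most $2m$ zones. As $p\le m$, this takes $O(m\log m)$ bits. So there are at most $\gamma N^{2m}$ transcripts, with $\gamma$ as stated. \qed

\section{Proofs for Decidability}

\subsection{Proof of Lemma~\ref{lem:recog}}\label{app:recog}
We first describe a nondeterministic register automaton with silent moves. It stores the state of each participant, a buffer of capacity $B$ for each channel, and the choices described below. The state of a thread is a subterm of the program together with values for its free variables. This gives the claimed numbers of states and registers.

\paragraph{Construction.}
A participant \emph{prepares} at the start, in a fixed order, and again after each of its actions. To prepare is either to stop for good or to set up a next action.
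\begin{itemize}
\item An observer endpoint may always stop. Otherwise it reads its next action from its tape and checks it against its type.
\item A thread may stop only if it has not acted, or if its last action was a send declared matched. If it does not stop, it evaluates conditionals and calls until it reaches a send or a branching. Reaching $\mathbf 0$ aborts the run.
\item A prepared send is declared matched or unmatched. After a send declared unmatched, all later sends on the same channel must be declared unmatched.
\end{itemize}
A participant is \emph{ready} if it has prepared an unmatched send, a matched send whose buffer is not full, or a receive whose buffer is not empty. At each step, the first ready participant in a fixed order acts. A matched send enters the buffer, and an unmatched send is discarded. A receive takes the head of the buffer. The run aborts if a thread has no branch for that message, or if an observer's tape specified another message. The automaton accepts when the input is exhausted, all participants have stopped, and all buffers are empty.

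\paragraph{Soundness and unambiguity.}
The actions of an accepting run form an execution whose history is the input. The sends declared matched are exactly its matched sends, so the execution is lean. All the choices of the run are determined by the projections of this execution. By Lemma~\ref{lem:lean}, each input has at most one accepting run.

\paragraph{Completeness.}
Given a history, take a lean execution with that history. By schedulability, there is a $B$-bounded execution $\rho$ with the same projections. Make all choices according to $\rho$. By induction, the actions performed form a prefix of each $\rho\on r$, and the run does not abort, since the $j$th receive on a channel gets its $j$th message.

Suppose that some action of $\rho$ has not been performed, and let $\alpha$ be the first one. It has been prepared. If it is a receive, its send has been performed, so the buffer is not empty. If it is the $j$th send on a channel and is matched, then at least $j-B$ receives on that channel precede it in $\rho$. These have been performed, so the buffer is not full. An unmatched send is always ready. Thus some participant is ready until all of $\rho$ has been performed, and the automaton then accepts.

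\paragraph{Removing silent moves.}
Silent moves only test, copy and discard registers. With $n$ states and $k$ registers, they reach at most $n(k+1)^k$ configurations from a given one. By unambiguity, an accepting run cannot repeat a configuration within a sequence of silent moves. We may therefore absorb each silent sequence of at most this length into the next reading transition, or into the final weight. This adds no states or registers. Taking the guards as $0/1$-valued weights gives the required automaton. \qed

\subsection{Proof of Corollary~\ref{cor:terms}}\label{app:terms}
Sections~\ref{sec:sched} and~\ref{sec:behaviour} do not depend on the form of messages, so we again compare histories. Erase from a history the second-sort arguments of the observer's receives. Terms do not affect control, so the automaton of Appendix~\ref{app:recog}, ignoring the second sort, recognises the erased histories unambiguously. Its accepting run and the values sent by the observer determine the erased terms. We first compare the erased histories by Theorem~\ref{thm:automata}.

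If they agree, it remains to compare the terms. A \emph{branch} of a term is a leaf, followed by the function symbols and argument numbers met on the way from that leaf to the root. A term is determined by its set of branches. Mark one erased argument in the input, and add a tape that holds a branch.

The new automaton simulates the unique accepting run while tracing one occurrence of a leaf through the second-sort variables and message arguments. It guesses where the occurrence first enters such a location, and checks the leaf against the first letter of the new tape. Whenever the contents of that location are used, it guesses one of the uses, or stays in the location if this survives. For a use, it checks the function symbols and argument numbers wrapped around the contents against the new tape. The trace must end at the marked argument.

Each leaf occurrence of the marked term has exactly one such trace, and distinct occurrences give distinct branches. So the automaton is unambiguous, and accepts exactly when the new tape holds a branch of the marked term. Remove silent moves as before, and apply Theorem~\ref{thm:automata} to the two components. \qed

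\end{document}
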